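\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\overline{\delta}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cat}{{}^\smallfrown}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Asymptotic convexity and strictly convex renormings]{Asymptotic uniform convexity and strictly convex renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an asymptotically uniformly convex Banach space which has no equivalent strictly convex norm. For every equivalent norm on this space, the unit sphere contains a closed convex set that is not dentable. We also determine exactly which moduli allow this. A lower bound $f$ on the modulus of asymptotic uniform convexity forces a strictly convex renorming if and only if $\limsup_{t\to0}f(t)/t>0$. The same condition decides whether it forces a locally uniformly rotund renorming, and whether it forces the Radon--Nikod\'ym property. In particular, for every $p>1$ there is a separable space with modulus of power type $p$ which fails the Radon--Nikod\'ym property.
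\end{abstract}

\maketitle

\section{Introduction}

This paper is about the rotundity that can be obtained, after renorming, from asymptotic uniform convexity. We begin with the definitions. All Banach spaces are real and infinite-dimensional, and subspaces are closed. For a Banach space $X$ with unit sphere $S_X$ and for $t>0$, put
$$\dbar_X(t)=\inf_{x\in S_X}\ \sup_{\dim X/Y<\infty}\ \inf_{y\in S_Y}\big(\|x+ty\|-1\big).$$
The norm is \emph{asymptotically uniformly convex} (AUC) if $\dbar_X(t)>0$ for all $t>0$. It has \emph{power type} $p$ if $\dbar_X(t)\ge ct^p$ on $(0,1]$ for some $c>0$. One always has $0\le\dbar_X(t)\le t$, and $\dbar_{\ell_1}(t)=t$.

A norm is \emph{Kadec} if the weak and norm topologies agree on its unit sphere, and \emph{strictly convex} if this sphere contains no nontrivial segment. It is \emph{locally uniformly rotund} (LUR) if $x_n\to x$ whenever $\|x_n\|=\|x\|=1$ and $\|x_n+x\|\to2$. A \emph{slice} of a bounded set is a nonempty intersection of this set with an open half-space. A set is \emph{dentable} if it has slices of arbitrarily small diameter. A space has the \emph{Radon--Nikod\'ym property} (RNP) if and only if all its nonempty bounded closed convex subsets are dentable; see \cite{Bourgin}.

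The modulus $\dbar_X$ goes back to Milman \cite{Milman} and was studied systematically in \cite{JLPS}. An AUC norm is Kadec in a uniform way. By a theorem of Troyanski \cite{Troyanski}, a space with a Kadec norm has an equivalent LUR norm if and only if it has an equivalent strictly convex norm. Molt\'o, Orihuela, Troyanski and Valdivia \cite{MOTV} proved that such a norm exists when the space also has the Krein--Milman property. In another direction, Lancien \cite{Lancien} obtained an LUR renorming whenever the unit ball can be exhausted, for each $\eps>0$, by removing slices of diameter less than $\eps$ in countably many steps. The unit ball of an AUC space is exhausted in finitely many steps if one removes relatively weakly open sets instead of slices.

Two examples limit what can be expected. Haydon \cite{Haydon} found trees $\Upsilon$ for which $C_0(\Upsilon)$ has an equivalent Kadec norm and no equivalent strictly convex norm. These spaces contain $c_0$, so they have no equivalent AUC norm. Girardi \cite{Girardi} showed that the dual and the predual of the James tree space are AUC, with power type $3$. Thus AUC does not imply the RNP, and the theorem of \cite{MOTV} cannot be applied through that property. To our knowledge, it was not known whether every AUC space has an equivalent strictly convex norm or, equivalently, an equivalent LUR norm.

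We show that the answer is negative, and we find the exact threshold (Theorem~\ref{main}). Let $f:(0,1]\to(0,\infty)$ satisfy $\sup_t f(t)/t<1$. If $f(t)/t\to0$ as $t\to0$, there is a Banach space $X$ of density continuum with $\dbar_X\ge f$ and no equivalent strictly convex norm. A separable subspace of $X$ fails the RNP, so the power type $3$ in Girardi's example can be replaced by any modulus which is $o(t)$. If $f(t)/t$ does not tend to $0$, every space with $\dbar_X\ge f$ has the RNP and an equivalent LUR norm.

Section~\ref{linear} contains the positive half. It is the easier one, and is close to the theorem of Bourgain and Rosenthal \cite{BR} that an $\ell_1$-skipped-blocking decomposition implies the RNP. In Section~\ref{spaces} we define the examples, by testing finitely supported measures on a tree against functions with small oscillations on disjoint cones. Section~\ref{modulus} estimates their modulus. The main step there is a way of gluing two test functions without adding their oscillations. In Section~\ref{faces} we adapt an argument of Haydon to show that every equivalent norm has a large face. The results are put together in Section~\ref{threshold}.

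\section{Linear moduli and measures of non-compactness}\label{linear}

For fixed $x,y\in S_X$, the function $t\mapsto(\|x+ty\|-1)/t$ is nondecreasing, by convexity. Hence $\dbar_X(t)/t$ is nondecreasing, and we may define
$$c(X)=\lim_{t\to0}\frac{\dbar_X(t)}{t}=\inf_{t>0}\frac{\dbar_X(t)}{t}\in[0,1].$$
Throughout this section we assume that $c=c(X)>0$.

\begin{Lem}\label{additive}
For every $x\in X$ and $\eta>0$ there is a finite-codimensional subspace $Y$ such that
$$\|x+y\|\ge\|x\|+\frac c2\|y\|-\eta\qquad\text{for all }y\in Y.$$
\end{Lem}

\begin{proof}
We may assume that $x\ne0$. Apply the definition of $\dbar_X(t)$ to $x/\|x\|$ and $t=\eta/(2\|x\|)$. This gives $Y$ such that $\|x+y\|\ge\|x\|+\frac c2\|y\|$ for $y\in Y$ of norm $\eta/2$. By convexity the same holds for $y\in Y$ of larger norm. For $\|y\|\le\eta/2$ the required inequality follows from the triangle inequality.
\end{proof}

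The next lemma is standard, and we include its short proof.

\begin{Lem}\label{open}
The norm of $X$ is Kadec, and every nonempty bounded set has nonempty relatively weakly open subsets of arbitrarily small diameter.
\end{Lem}

\begin{proof}
Let $A$ be nonempty and bounded, put $R=\sup_{a\in A}\|a\|$, and take $x\in A$ with $\|x\|>R-\eta$. Let $Y$ be given by Lemma~\ref{additive}. The set $W=\{a\in A:\dist(a-x,Y)<\eta\}$ is relatively weakly open and contains $x$. Write $a\in W$ as $x+y+e$ with $y\in Y$ and $\|e\|<\eta$. Then
$$R\ge\|a\|>R+\frac c2\|y\|-3\eta,$$
so $\|a-x\|<7\eta/c$. When $A=S_X$, the point $x\in A$ can be chosen arbitrarily, which gives the Kadec property.
\end{proof}

For a bounded set $A$, let $\chi(A)$ be the infimum of the numbers $r>0$ such that finitely many balls of radius $r$ cover $A$. We shall pass from weakly open sets to slices by controlling this measure of non-compactness on convex combinations. For the use of such measures in comparing the two kinds of sets, see \cite{Raja,LPR}.

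\begin{Prop}\label{combination}
Let $A_1,\dots,A_n$ be nonempty bounded subsets of $X$, and let $\lambda_1,\dots,\lambda_n>0$ have sum $1$. Then
$$\diam\Big(\sum_{k=1}^n\lambda_kA_k\Big)\ge\frac c2\sum_{k=1}^n\lambda_k\chi(A_k).$$
\end{Prop}

\begin{proof}
Fix $\eta>0$ and put $x_0=0$. We choose $u_k,v_k\in A_k$ successively so that $x_k=x_{k-1}+\lambda_k(u_k-v_k)$ satisfies
\begin{equation}\label{step}
\|x_k\|\ge\|x_{k-1}\|+\frac c2\lambda_k\chi(A_k)-4\eta.
\end{equation}
If $\chi(A_k)\le\eta$, take $u_k=v_k$. Otherwise $A_k$ contains an infinite sequence whose mutual distances are at least $\chi(A_k)-\eta$. Let $Y$ be given by Lemma~\ref{additive} for $x_{k-1}$ and $\eta$. Since $X/Y$ is finite-dimensional, there are two distinct terms $u_k,v_k$ of this sequence and $y\in Y$ with $\|\lambda_k(u_k-v_k)-y\|<\eta$. Then $\|y\|\ge\lambda_k\chi(A_k)-2\eta$, and \eqref{step} follows.

The vector $x_n$ is a difference of two points of $\sum\lambda_kA_k$. Add the inequalities \eqref{step} and let $\eta$ tend to $0$.
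\end{proof}

We need two results from the literature.
\begin{itemize}
\item[(a)] Every nonempty relatively weakly open subset of a bounded convex set $C$ contains a convex combination of slices of $C$ (Bourgain's lemma, \cite[Lemma II.1]{GGMS}).
\item[(b)] A Banach space with a Kadec norm and the Krein--Milman property has an equivalent LUR norm \cite{MOTV}. The RNP implies the Krein--Milman property; see \cite{Bourgin}.
\end{itemize}

\begin{Thm}\label{positive}
If $c(X)>0$, then $X$ has the RNP and an equivalent LUR norm.
\end{Thm}

\begin{proof}
Let $C$ be nonempty, bounded, closed and convex, and let $\eps>0$. By Lemma~\ref{open} and (a), some convex combination of slices of $C$ has diameter less than $c\eps/2$. By Proposition~\ref{combination}, one of these slices, say $S$, is covered by finitely many closed balls $B_1,\dots,B_n$ of radius $\eps$.

We finish with the usual argument of Asplund, Namioka and Bourgain. For $0\le k\le n$, let $D_k$ be the closed convex hull of $(C\setminus S)\cup\bigcup_{j\le k}(C\cap B_j)$. Then $D_0=C\setminus S\ne C$ and $D_n=C$. Let $k$ be the least integer with $D_k=C$. If $D_{k-1}$ is empty, then $\diam C\le2\eps$. Otherwise choose $x^*\in X^*$ with
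$$\alpha=\sup_Cx^*>\beta=\sup_{D_{k-1}}x^*.$$
The points $x=\lambda a+(1-\lambda)b$, with $a\in C\cap B_k$, $b\in D_{k-1}$ and $\lambda\in[0,1]$, are dense in $C$. If $x^*(x)>\alpha-\gamma$, then $1-\lambda<\gamma/(\alpha-\beta)$, so $x$ is within $\gamma\diam(C)/(\alpha-\beta)$ of $B_k$. For small $\gamma>0$, the slice $\{x\in C:x^*(x)>\alpha-\gamma\}$ therefore has diameter at most $3\eps$.

Thus $X$ has the RNP. The LUR renorming follows from Lemma~\ref{open} and (b).
\end{proof}

\section{A family of tree spaces}\label{spaces}

Let $T=\{0,1\}^{<\omega_1}$ be the set of all sequences of zeros and ones of countable ordinal length, ordered by extension. Its root is the empty sequence $\emptyset$, and $s\cat\sigma$ denotes concatenation. The \emph{cone} at $s$ is $T_s=\{t\in T:t\ge s\}$. An \emph{antichain} is a set of pairwise incomparable nodes.

We use three elementary properties of $T$. The nodes below a given node form a chain. Any two nodes have a greatest common lower bound, called their \emph{meet}. Every increasing sequence in $T$ has an upper bound in $T$.

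\begin{Def}
A \emph{gauge} is a nondecreasing function $\Phi:[0,1]\to[0,1]$ such that $\Phi(0)=0$, $\Phi(1)=1$, and
$$0<\Phi(u)\le u,\qquad\Phi(uv)\le\Phi(u)\Phi(v)\qquad(0<u,v\le1).$$
\end{Def}

For instance, $\Phi(u)=u^q$ is a gauge for every $q\ge1$. We fix a gauge $\Phi$ until the end of Section~\ref{faces}. For $\varphi:T\to\R$ and a nonempty set $E\subset T$, write $\osc(\varphi,E)=\sup_E\varphi-\inf_E\varphi$.

\begin{Def}
Let $K$ be the set of all $\varphi:T\to\R$ such that $\osc(\varphi,T)\le1$ and
$$\sum_{s\in A}\Phi\big(\osc(\varphi,T_s)\big)\le1\qquad\text{for every finite antichain }A\subset T.$$
Let $M$ be the space of finitely supported functions $x:T\to\R$ with $\sum_tx(t)=0$. For $x\in M$, put
$$\langle x,\varphi\rangle=\sum_{t\in T}x(t)\varphi(t),\qquad\|x\|=\sup_{\varphi\in K}\langle x,\varphi\rangle.$$
The space $X_\Phi$ is the completion of $(M,\|\cdot\|)$.
\end{Def}

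The set $K$ is symmetric, and $\|x\|\le\frac12\sum_t|x(t)|$. For every $s\in T$, the indicator functions $\one_{T_s}$ and $\one_{\{s\}}$ belong to $K$. Indeed, they are constant on $T_u$ unless $u\le s$, and an antichain contains at most one such $u$. In particular $\|x\|\ge|x(s)|$, so $\|\cdot\|$ is a norm. Each element of $K$ extends to a functional of norm at most $1$ on $X_\Phi$, and the formula for the norm remains valid on $X_\Phi$.

For $t\in T$, put $v_t=\one_{\{t\}}-\one_{\{\emptyset\}}\in M$. These vectors span $M$, have norm at most $1$, and are at mutual distance $1$. Since $T$ has the cardinality of the continuum, this is also the density of $X_\Phi$.

\section{The modulus of the tree spaces}\label{modulus}

Let $F$ be a finite subset of $T$ which contains $\emptyset$ and is closed under meets. Whenever $F\cap T_s$ is nonempty, it has a least element, namely the meet of its members.

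We partition $T\setminus F$ into finitely many \emph{pieces}, each with an \emph{anchor} in $F$. Let $u=b\cat i$, where $b\in F$ and $i\in\{0,1\}$.
\begin{itemize}
\item If $F\cap T_u=\emptyset$, put $P_u=T_u$. Its anchor is $b$.
\item Otherwise let $d=\min(F\cap T_u)$ and put $P_u=T_u\setminus T_d$. Its anchor is $d$.
\end{itemize}
Empty pieces are discarded. A node $s\notin F$ belongs to exactly one piece $P_{b\cat i}$: here $b$ is the greatest element of $F$ below $s$, and $i$ is determined by $b\cat i\le s$. We then write $s^*=b\cat i$. For $s\in F$ we write $s^*=s$. In both cases $s^*\le s$.

\begin{Lem}\label{pieces}
Let $s\in T$.

\smallskip
(i) If $F\cap T_s=\emptyset$, then $T_s$ is contained in a single piece.

\smallskip
(ii) If $F\cap T_s\ne\emptyset$, then $F\cap T_{s^*}=F\cap T_s$. Moreover, every piece which meets $T_s$ is contained in $T_{s^*}$ and has its anchor in $F\cap T_s$.

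\smallskip
(iii) If $A$ is an antichain and $F\cap T_s\ne\emptyset$ for all $s\in A$, then the nodes $s^*$, $s\in A$, are distinct and form an antichain.
\end{Lem}

\begin{proof}
(i) We have $s\in P_{s^*}$. The assertion is clear if $P_{s^*}=T_{s^*}$. If $P_{s^*}=T_{s^*}\setminus T_d$, then $s\notin T_d$ and $d\notin T_s$. So $T_s$ and $T_d$ are disjoint, and $T_s\subset P_{s^*}$.

\smallskip
(ii) The first assertion is trivial if $s\in F$. Otherwise let $d=\min(F\cap T_{s^*})$. Both $d$ and $s$ lie below any element of $F\cap T_s$, so they are comparable. Since $s\notin T_d$, we get $s<d$. Hence $F\cap T_{s^*}\subset T_d\subset T_s$.

Now let $P=P_{b\cat i}$ contain a node $t\ge s$. Then $b$ and $s$ are comparable. If $b\ge s$, both $P$ and its anchor lie in $T_b\subset T_s$. If $b<s$, then $b\cat i\le s\le t$, which gives $s\in P$ and $s^*=b\cat i$. In this case $P\subset T_{s^*}$, and the anchor of $P$ is $\min(F\cap T_{s^*})$, which belongs to $F\cap T_s$.

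\smallskip
(iii) Suppose that $s,t\in A$ and $s^*\le t^*$. Choose $d\in F\cap T_t$. Then $d\in F\cap T_{s^*}=F\cap T_s$. So $s$ and $t$ both lie below $d$, and therefore $s=t$.
\end{proof}

We now glue two elements of $K$. The result copies a multiple of the first on $F$, and a multiple of the second, up to a constant, on each piece. Simply adding the two would add their oscillations. We choose the constants so that, on each cone, only the larger of the two oscillations counts.

\begin{Lem}\label{gluing}
Let $\varphi,\psi\in K$, and let $\tau\in(0,1]$ satisfy $\theta:=2\Phi(\tau)\le1$. There is $h\in K$ such that $h=(1-\theta)\varphi$ on $F$ and $h-\tau\psi$ is constant on each piece.
\end{Lem}

\begin{proof}
Put $h=(1-\theta)\varphi$ on $F$. For $d\in F$, let $I_d$ be the smallest closed interval containing $h(F\cap T_d)$, and let $L_d$ be its length. Thus $I_a\subset I_d$ when $a\ge d$.

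We first choose closed intervals $J_d(\lambda)$ of length $\lambda$, for $d\in F$ and $\lambda\ge0$, with the following properties:
\begin{itemize}
\item[(1)] $J_d(\lambda)$ increases with $\lambda$, and $J_d(L_d)=I_d$;
\item[(2)] $J_a(\lambda)=J_d(\lambda)$ whenever $a,d\in F$, $a\ge d$ and $\lambda\ge L_d$.
\end{itemize}
For the root, let $J_\emptyset(\lambda)$ have the same centre as $I_\emptyset$. Suppose that $J_d$ has been defined and that $d$ is the immediate predecessor of $a$ in $F$. For $\lambda\le L_a$, let $J_a(\lambda)$ have the same centre as $I_a$. For $L_a\le\lambda\le L_d$, let its endpoints move affinely from those of $I_a$ to those of $I_d$. For $\lambda\ge L_d$, put $J_a(\lambda)=J_d(\lambda)$. If $L_a=L_d$, then $I_a=I_d$, so these prescriptions are consistent. Property (1) is clear, and (2) follows by induction along $F$.

On a piece $P$ with anchor $a$, define $h=\tau\psi+c_P$, where the constant $c_P$ is chosen so that
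$$h(P)\subset J_a\big(\tau\osc(\psi,P)\big).$$
It remains to prove that $h\in K$.

If $F\cap T_s=\emptyset$, Lemma~\ref{pieces}(i) gives
\begin{equation}\label{outside}
\osc(h,T_s)=\tau\osc(\psi,T_s).
\end{equation}
Suppose that $F\cap T_s\ne\emptyset$. Let $d=\min(F\cap T_s)$ and
$$\lambda=\max\{L_d,\ \tau\osc(\psi,T_{s^*})\}.$$
We have $h(F\cap T_s)\subset I_d\subset J_d(\lambda)$. If a piece $P$ meets $T_s$, then by Lemma~\ref{pieces}(ii) its anchor $a$ satisfies $a\ge d$, and $\tau\osc(\psi,P)\le\lambda$. Hence $h(P)\subset J_a(\lambda)=J_d(\lambda)$. So all of $h(T_s)$ lies in $J_d(\lambda)$, and
\begin{equation}\label{inside}
\osc(h,T_s)\le\max\{(1-\theta)\osc(\varphi,T_s),\ \tau\osc(\psi,T_{s^*})\}.
\end{equation}
Taking $s=\emptyset$ gives $\osc(h,T)\le1$.

Let $A$ be a finite antichain. Put $A_1=\{s\in A:F\cap T_s\ne\emptyset\}$ and $A_0=A\setminus A_1$. By \eqref{outside}, \eqref{inside} and the properties of a gauge,
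\begin{align*}
\sum_{s\in A}\Phi\big(\osc(h,T_s)\big)\le{}&(1-\theta)\sum_{s\in A_1}\Phi\big(\osc(\varphi,T_s)\big)\\
&+\Phi(\tau)\sum_{s\in A_1}\Phi\big(\osc(\psi,T_{s^*})\big)+\Phi(\tau)\sum_{s\in A_0}\Phi\big(\osc(\psi,T_s)\big).
\end{align*}
Each of the three sums on the right is at most $1$; for the second one we use Lemma~\ref{pieces}(iii). The total is therefore at most $1-\theta+2\Phi(\tau)=1$.
\end{proof}

\begin{Thm}\label{auc}
Let $\tau\in(0,1]$ satisfy $2\Phi(\tau)\le1$. Then
$$\dbar_{X_\Phi}(t)\ge\tau t-2\Phi(\tau)\qquad\text{for all }t>0.$$
\end{Thm}

\begin{proof}
Put $\theta=2\Phi(\tau)$, and let first $x\in M$. Let $F$ consist of the root, the support of $x$, and the meets of pairs of nodes of this support. Then $F$ is finite and closed under meets. Define
$$Y=\{y\in X_\Phi:\langle y,\one_{\{b\}}\rangle=0\text{ for }b\in F,\ \langle y,\one_P\rangle=0\text{ for every piece }P\}.$$
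Each $\one_P$ is the indicator of a cone or a difference of two such indicators. So these finitely many functionals are continuous, and $Y$ is a finite-codimensional subspace.

Let $y\in Y$ and $\varphi,\psi\in K$, and let $h$ be given by Lemma~\ref{gluing}. The function $h-\tau\psi$ is a linear combination of the functionals defining $Y$, and $x$ is supported in $F$. Hence
$$\|x+y\|\ge\langle x+y,h\rangle=(1-\theta)\langle x,\varphi\rangle+\tau\langle y,\psi\rangle.$$
Taking suprema over $\varphi$ and $\psi$, we obtain
$$\|x+y\|\ge(1-\theta)\|x\|+\tau\|y\|\qquad(y\in Y).$$

Finally, let $x'\in S_{X_\Phi}$ and $\eta>0$. Choose $x\in M$ of norm $1$ with $\|x-x'\|<\eta$. For the corresponding subspace $Y$ and all $y\in S_Y$, we have $\|x'+ty\|-1\ge\tau t-\theta-\eta$. As $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Faces of equivalent norms}\label{faces}

The argument of this section is adapted from Haydon's work on the spaces $C_0(\Upsilon)$ \cite{Haydon}. One stabilizes the infimum of a norm over cones, and then averages almost minimizing vectors over a dyadic subtree. What has to be checked is that these averages converge in $X_\Phi$.

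For $s\in T$ and $n\ge0$, put
$$C_s=\conv\{v_t:t\in T_s\},\qquad A_n(s)=2^{-n}\sum_{\sigma\in\{0,1\}^n}C_{s\cat\sigma}.$$
Since $\frac12(C_{t\cat0}+C_{t\cat1})\subset C_t$ for every $t$, the sets $A_n(s)$ decrease with $n$. Note that $A_0(s)=C_s$.

\begin{Lem}\label{averages}
For every $s\in T$, we have $\diam A_n(s)\to0$ as $n\to\infty$. The unique point $m_s$ of $\bigcap_n\overline{A_n(s)}$ satisfies
$$m_s=\tfrac12(m_{s\cat0}+m_{s\cat1}),\qquad\|m_{s\cat0}-m_{s\cat1}\|\ge1.$$
\end{Lem}

\begin{proof}
Let $\varphi\in K$ and $\eta\in(0,1)$. For $x,y\in C_t$ we have $\langle x-y,\varphi\rangle\le\osc(\varphi,T_t)$. The nodes $s\cat\sigma$, $\sigma\in\{0,1\}^n$, form an antichain. So at most $1/\Phi(\eta)$ of them satisfy $\osc(\varphi,T_{s\cat\sigma})>\eta$, and none of these oscillations exceeds $1$. It follows that
$$\diam A_n(s)\le\eta+\frac{2^{-n}}{\Phi(\eta)}.$$
This proves the first assertion, and $m_s$ exists by completeness.

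The midpoint identity follows from $A_{n+1}(s)=\frac12\big(A_n(s\cat0)+A_n(s\cat1)\big)$. The functional $\one_{T_{s\cat0}}\in K$ equals $1$ on $C_{s\cat0}$ and $0$ on $C_{s\cat1}$, which gives the last inequality.
\end{proof}

For $s\in T$, let $D_s$ be the closed convex hull of the points $m_{s\cat\sigma}$, where $\sigma$ runs over all finite sequences. Every slice of $D_s$ contains one of these points, say $m_t$. By the midpoint identity it also contains $m_{t\cat0}$ or $m_{t\cat1}$. Its diameter is therefore at least $1/2$, and $D_s$ is not dentable.

\begin{Thm}\label{flat}
For every equivalent norm $|\cdot|$ on $X_\Phi$ there is $r\in T$ such that $|\cdot|$ is a positive constant on $D_r$. Thus the unit sphere of $|\cdot|$ contains a closed convex set which is not dentable. In particular, $|\cdot|$ is not strictly convex.
\end{Thm}

\begin{proof}
The function $\mu(s)=\inf\{|x|:x\in C_s\}$ is bounded and nondecreasing on $T$. Starting from any $s_0\ne\emptyset$, choose $s_{n+1}\ge s_n$ such that
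$$\mu(s_{n+1})\ge\sup_{t\ge s_n}\mu(t)-2^{-n}.$$
Let $r\in T$ be an upper bound of this sequence. For $t\ge r$ and every $n$,
$$\mu(r)\le\mu(t)\le\mu(s_{n+1})+2^{-n}\le\mu(r)+2^{-n}.$$
So $\mu$ is constant on $T_r$. Its value $\mu_0$ is positive, because $\one_{T_r}$ equals $1$ on $C_r$.

Let $s\ge r$. Choosing an almost minimizing vector in each $C_{s\cat\sigma}$ and averaging, we get
$$\inf\{|x|:x\in A_n(s)\}\le\mu_0\qquad\text{for every }n.$$
By Lemma~\ref{averages}, $|m_s|\le\mu_0$. By convexity, $|\cdot|\le\mu_0$ on $D_r$. On the other hand $D_r\subset\overline{C_r}$, so $|\cdot|\ge\mu_0$ on $D_r$.
\end{proof}

\section{The exact threshold}\label{threshold}

We need one last lemma, to fit a gauge to a prescribed modulus.

\begin{Lem}\label{gauge}
Let $f:(0,1]\to(0,\infty)$ satisfy $\sup_tf(t)/t<1$ and $\lim_{t\to0}f(t)/t=0$. There is a gauge $\Phi$ such that $\dbar_{X_\Phi}\ge f$ on $(0,1]$.
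\end{Lem}

\begin{proof}
Put
$$\tau(t)=\Big(\sup_{0<u\le t}\frac{f(u)}u\Big)^{1/2},\qquad w(t)=t\big(\tau(t)-\tau(t)^2\big).$$
The function $\tau$ is positive and nondecreasing, and tends to $0$ at $0$. Also $\tau(1)=e^{-a}$ for some $a>0$, and $0<w(t)<1$.

For $n\ge1$, the set $E_n=\{t\in(0,1]:\tau(t)\ge e^{-(n+1)a}\}$ is bounded away from $0$. Since $w(t)\ge t\,\tau(t)(1-e^{-a})$, the number
$$M_n=\sup_{t\in E_n}\log\frac{2}{w(t)}$$
is finite. Choose a convex function $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$, $g(x)\ge x$ for all $x$, and $g(na)\ge M_n$ for all $n\ge1$. A piecewise affine function with sufficiently large increasing slopes will do. Such a function is increasing and superadditive. Therefore
$$\Phi(0)=0,\qquad\Phi(e^{-x})=e^{-g(x)}\quad(x\ge0)$$
defines a gauge.

Given $t\in(0,1]$, choose $n\ge1$ with $e^{-(n+1)a}\le\tau(t)\le e^{-na}$. Then
$$2\Phi(\tau(t))\le2e^{-M_n}\le w(t)<1.$$
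Theorem~\ref{auc} gives $\dbar_{X_\Phi}(t)\ge t\,\tau(t)-w(t)=t\,\tau(t)^2\ge f(t)$.
\end{proof}

\begin{Thm}\label{main}
Let $f:(0,1]\to(0,\infty)$ satisfy $\sup_tf(t)/t<1$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $\limsup_{t\to0}f(t)/t>0$.
\item[(ii)] Every Banach space with $\dbar_X\ge f$ has an equivalent LUR norm.
\item[(iii)] Every Banach space of density at most continuum with $\dbar_X\ge f$ has an equivalent strictly convex norm.
\item[(iv)] Every Banach space with $\dbar_X\ge f$ has the RNP.
\item[(v)] Every separable Banach space with $\dbar_X\ge f$ has the RNP.
\end{itemize}
\end{Thm}

\begin{proof}
If (i) holds and $\dbar_X\ge f$, then $c(X)\ge\limsup_{t\to0}f(t)/t>0$. So (ii) and (iv) follow from Theorem~\ref{positive}. Clearly (ii) implies (iii), and (iv) implies (v).

Suppose that (i) fails, and let $\Phi$ be given by Lemma~\ref{gauge}. By Theorem~\ref{flat}, the space $X_\Phi$ contradicts (iii). Let $Z$ be the closed linear span of the vectors $v_t$, where $t$ runs over the finite sequences. This is a separable infinite-dimensional subspace of $X_\Phi$, and $\dbar_Z\ge\dbar_{X_\Phi}\ge f$. For a finite sequence $s$, each $A_n(s)$ meets $Z$, so $m_s\in Z$. Hence $Z$ contains the non-dentable set $D_\emptyset$ and contradicts (v).
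\end{proof}

Taking $f(t)=(1-\eps)t^p$ gives the following.

\begin{Cor}
For every $p>1$ and $\eps\in(0,1)$, there is a Banach space $X$ such that $\dbar_X(t)\ge(1-\eps)t^p$ on $(0,1]$ and $X$ has no equivalent strictly convex norm. There is also a separable space which satisfies the same estimate and fails the RNP. Neither is possible for $p=1$.
\end{Cor}

\begin{Remark}
For a bounded set $A$ and $\eps>0$, let $A'$ be what is left of $A$ after removing all its relatively weakly open subsets of diameter less than $\eps$. It is well known that, for an AUC norm, $(B_X)'\subset(1-\delta)B_X$ for some $\delta>0$ depending on $\eps$; see \cite{BLP}. By homogeneity, finitely many repetitions of this operation exhaust $B_X$. Our examples thus show that slices cannot be replaced by weakly open sets in the renorming theorem of \cite{Lancien}. This remains so if one assumes that the number of steps is finite for each $\eps$ and asks only for a strictly convex norm.
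\end{Remark}

\begin{Remark}
Every separable space has an equivalent LUR norm, by a classical theorem of Kadec, so a counterexample to (iii) must be nonseparable. Ours is obtained in ZFC and has density continuum. We have not determined the least possible density.
\end{Remark}

\end{document}
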